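\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{theoremno}[2]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}\hskip \labelsep {\bfseries #2}]\itshape}{\end{trivlist}}
\numberwithin{equation}{section}

\newcommand{\ten}{\mathbin{\check\otimes}}
\newcommand{\pten}{\mathbin{\hat\otimes}}
\newcommand{\hr}{\hookrightarrow}
\newcommand{\Sz}{\operatorname{Sz}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\E}{\mathbb E}

\begin{document}

\title[Complemented subspaces of injective tensor products]
{Complemented subspaces of the Banach spaces $X\ten X$}
\author{Claude}
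\date{Autonomous unpublished manuscript}

\begin{abstract}
Cembranos and Freniche showed that $c_0$ is complemented in the injective tensor product $C(K)\ten X$ as soon as both factors are infinite dimensional. Alspach and Galego asked how much of a larger space $C(\omega^{\omega^\alpha})$ has to be present in the factors when it occurs in an injective tensor product. We answer this question by determining all separable complemented subspaces of such products, for three classes of factors.

Every separable Banach space $Z$ is isometric to a $1$-complemented subspace of $X\ten X$ for some separable $X$ containing no copy of $\ell_1$. Moreover,
\begin{enumerate}
\item $X$ can be chosen reflexive if and only if $Z^*$ is separable;
\item $X$ can be chosen superreflexive if and only if the Szlenk index of $Z$ is at most $\omega$.
\end{enumerate}
No approximation property is assumed. In particular every $C(K)$ with $K$ countable is complemented in the injective tensor square of a reflexive space.

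In the other direction, if $Y$ has finite cotype and $X\ten Y$ contains $C(\omega^{\omega^\alpha})$, then $X$ contains the spaces $C(\omega^\beta)$, $\beta<\omega^\alpha$, uniformly. If $Y$ contains no copy of $c_0$ and $X\ten Y$ contains $C[0,1]$, then so does $X$.
\end{abstract}

\maketitle

\section{Introduction}

An injective tensor product $X\ten Y$ may have complemented subspaces that are found in neither factor. The model for this is the theorem of Cembranos \cite{C} and Freniche \cite{F}: $c_0$ is complemented in $C(K,X)=C(K)\ten X$ whenever $K$ is infinite and $X$ is infinite dimensional. Alspach and Galego \cite{AG} showed that the phenomenon may stop at $c_0$. If $X$ contains no copy of $c_0$, then $C(\omega^\omega)$ is not complemented in $C(\beta\mathbb N\times[1,\omega],X)$. From this they obtained the isomorphic classification of the spaces $C(\beta\mathbb N\times K,X)$ for infinite compact metric $K$. They suggested that these results belong to the theory of injective tensor products, and their paper closes with the following question, \cite[Problem 6.7]{AG}.

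\begin{problem}\label{AGp}
Let $\alpha>0$ and $\alpha_n\uparrow\omega^\alpha$, and let $C(\omega^{\omega^\alpha})$ be isomorphic to a (complemented) subspace of $X\ten Y$. Must one of the following hold?
\begin{enumerate}
\item One factor has a (complemented) copy of $C(\omega^{\omega^\alpha})$.
\item One factor has uniform (complemented) copies of the spaces $C(\omega^{\alpha_n})$, and the other contains $c_0$.
\end{enumerate}
\end{problem}

The strongest result on this problem that we know of is due to Plebanek, Rondo\v s and Sobota \cite{PRS}, who proved that $C[0,1]$ is complemented in $C(K)\ten C(L)$ whenever $K$ and $L$ are not scattered. With $K=L=\beta\mathbb N$ this refutes the complemented form of Problem \ref{AGp}. However, the factors in \cite{PRS} already contain every separable Banach space. It remained to be seen whether a tensor product can produce a complicated space out of factors which have nothing resembling it. For reflexive $X$ and $Y$, for instance, what are the complemented subspaces of $X\ten Y$?

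Two restrictions are known. If $X$ and $Y$ are reflexive, then the separable subspaces of $X\ten Y$ have separable duals. If they are superreflexive, then $X\ten Y$ has Szlenk index at most $\omega$; see Causey \cite{Cau}. Not containing $\ell_1$, on the other hand, does not pass to tensor products, as the tensor square of the James tree space shows; see Ruess \cite{Ru} and Rosenthal \cite{R3}. Our main result, proved in Section \ref{main}, is that these two restrictions are the only ones.

\begin{theoremno}{Theorem}{\ref{A}.}
Let $Z$ be a separable Banach space. There is a separable Banach space $X$ containing no copy of $\ell_1$ such that $Z$ is isometric to a $1$-complemented subspace of $X\ten X$. The space $X$ can be chosen reflexive if and only if $Z^*$ is separable, and superreflexive if and only if $\Sz(Z)\le\omega$.
\end{theoremno}

For these classes of factors, then, the separable subspaces, quotients and complemented subspaces of injective tensor products are all the same. The theorem does not ask for any approximation property, and this is where the main difficulty lies: in general $Z$ has no bounded sequence of finite rank operators from which a projection could be assembled. Approximation properties only decide whether $X$ can have a finite dimensional decomposition (FDD).

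\begin{theoremno}{Theorem}{\ref{B}.}
A Banach space $Z$ is isomorphic to a complemented subspace of $X\ten X$, where $X$ has an FDD and
\begin{enumerate}
\item contains no copy of $\ell_1$, if and only if $Z$ is separable and has the bounded approximation property;
\item is reflexive, if and only if $Z^*$ is separable and has the approximation property;
\item is superreflexive, if and only if $Z^*$ is separable and has the approximation property, and $\Sz(Z)\le\omega$.
\end{enumerate}
\end{theoremno}

Each alternative in Problem \ref{AGp} puts a copy of $c_0$ in one of the factors. By either theorem, both forms of the problem therefore have a negative answer for every countable $\alpha$, with reflexive factors. In Section \ref{CK} we show that the expectation of Alspach and Galego is nevertheless sound when one factor has finite cotype.

\begin{theoremno}{Theorem}{\ref{cot}.}
Let $Y$ have finite cotype and let $1\le\alpha<\omega_1$. If $C(\omega^{\omega^\alpha})\hr X\ten Y$, then the spaces $C(\omega^\beta)$, $\beta<\omega^\alpha$, embed uniformly in $X$.
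\end{theoremno}

For $C[0,1]$ it is enough that $Y$ contain no copy of $c_0$ (Theorem \ref{univ}).

The proof of Theorem \ref{A} has three parts. In Section \ref{trees} we represent the elements of $Z$ as functions $f$ on a finitely branching tree. This is in the spirit of Zippin's embedding theorem \cite{Z}, which we do not use. In Section \ref{diag} we place the kernels $f(s\wedge t)$ in the tensor square of a small space, by the interpolation methods of Davis, Figiel, Johnson and Pe\l czy\'nski \cite{DFJP} and Beauzamy \cite{B}. The projection is built in Section \ref{main}. As in \cite{PRS} it is an average over a diagonal. The difficulty is that this average is not linear in the functional that it is meant to represent. We correct it by terms which cancel in the embedding but not in the projection. The device is adapted from the telescoping traces of Enflo \cite{E}, in Davie's version with characters and random signs \cite{D}. Section \ref{prob} lists some remaining questions.

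All spaces are real. We write $Y\hr X$ if $X$ contains a copy of $Y$, $C(\alpha)$ for $C([1,\alpha])$, and $B_X$ for the closed unit ball of $X$. For other terminology see \cite{LT} and \cite{Ry}.

\section{Preliminaries}\label{prel}

We collect the known results that will be used, and fix notation for trees. Recall that the injective tensor norm respects closed subspaces isometrically. The Szlenk index $\Sz(Z)$ of a separable space is countable if and only if $Z^*$ is separable. It does not increase on passing to subspaces or quotients, and it is at most $\omega$ for superreflexive spaces.

\begin{proposition}[\cite{Cau}]\label{causey}
For non-zero Banach spaces $X$ and $Y$,
$\Sz(X\ten Y)=\max\{\Sz(X),\Sz(Y)\}$.
\end{proposition}

The first part of the next proposition is the Kadec--Klee theorem \cite[Proposition 1.b.11]{LT}. The second is due to Knaust, Odell and Schlumprecht \cite{KOS}.

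\begin{proposition}\label{renorm}
Let $Z$ be a separable Banach space.
\begin{enumerate}
\item If $Z^*$ is separable, it has an equivalent dual norm $|\cdot|$ such that $|z_i^*-z^*|\to0$ whenever $z_i^*\to z^*$ weak$^*$ and $|z_i^*|\to|z^*|$.
\item If $\Sz(Z)\le\omega$, there are an equivalent dual norm $|\cdot|$ and constants $c>0$, $q>1$ such that $|z^*|\le1-c\epsilon^q$ whenever $|z_i^*|\le1$, $z_i^*\to z^*$ weak$^*$ and $\liminf|z_i^*-z^*|\ge\epsilon$.
\end{enumerate}
\end{proposition}

A bounded set is \emph{weakly precompact} if each sequence in it has a weakly Cauchy subsequence. This property passes to closed absolutely convex hulls \cite[p.~377]{R2}. By Rosenthal's $\ell_1$ theorem, a space contains no copy of $\ell_1$ exactly when its ball is weakly precompact.

We use real interpolation with second index $2$. An operator with norms $M_0$ and $M_1$ at the end points has norm at most $M_0^{1-\theta}M_1^\theta$ on the interpolation spaces. For part (1) below see \cite[Chapter 3]{BL}, and for part (2) see \cite{B} and \cite{H}.

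\begin{proposition}\label{interp}
Let $A\subset C$ be Banach spaces, the inclusion being bounded with dense range. Let $0<\theta<1$ and $A_\theta=(A,C)_{\theta,2}$.
\begin{enumerate}
\item $A$ is dense in $A_\theta$, $\|f\|_{A_\theta}\le c_\theta\|f\|_A^{1-\theta}\|f\|_C^\theta$ for $f\in A$, and $(A_\theta)^*=(A^*,C^*)_{\theta,2}$ with equivalent norms.
\item If $B_A$ is weakly precompact in $C$, then $A_\theta$ contains no copy of $\ell_1$. If $B_A$ is relatively weakly compact in $C$, then $A_\theta$ is reflexive. If $A$ is superreflexive, so is $A_\theta$.
\end{enumerate}
\end{proposition}

A \emph{tree} $T$ will always have a root $\emptyset$ and height $\omega$, and each node will have a finite, non-zero number of immediate successors. We write $\preceq$ for the order, $|\gamma|$ for the level of $\gamma$, $T_n$ for the $n$th level, and $\gamma^-$ for the predecessor of $\gamma\ne\emptyset$. Let $\overline T$ consist of the nodes and the infinite branches of $T$. For $s,t\in\overline T$, let $s\wedge t$ be their common part, and let $s|n$ be the initial part of $s$ of length $\min\{n,|s|\}$. Let $\chi_\gamma$ be the indicator of $\{s\in\overline T:\gamma\preceq s\}$. These functions generate a compact metrizable topology on $\overline T$, in which the nodes are isolated and dense. Put
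$$C=\{f\in C(\overline T):f(\emptyset)=0\},\qquad C_{00}=\operatorname{span}\{\chi_\gamma:\gamma\ne\emptyset\},$$
$$Q_nf(s)=f(s|n),\qquad \Delta f(\gamma)=f(\gamma)-f(\gamma^-).$$
Then $Q_nf\to f$ uniformly for $f\in C$, and $f=\sum_{\gamma\ne\emptyset}\Delta f(\gamma)\chi_\gamma$ for $f\in C_{00}$.

A Banach space $A$ is \emph{admissible} if $C_{00}\subset A\subset C$, the inclusion in $C$ is bounded, and each $Q_n$ is a contraction on $A$. In that case $A_\theta$ is admissible too. By Proposition \ref{interp}(1), $Q_nf\to f$ in $A_\theta$ for $f\in A$, and so $C_{00}$ is dense in $A_\theta$.

We regard $w\in C_{00}\otimes C_{00}$ as a function on $\overline T\times\overline T$, and write $\|w\|_{A,A'}$ for its norm in $A\ten A'$. Thus
$$\|w\|_{C,C}=\sup_{s,t}|w(s,t)|,\qquad \|w\|_{A,C}=\sup_t\|w(\cdot,t)\|_A .$$

\begin{lemma}\label{tensorinterp}
Let $A$ be admissible and $0<\theta<1$. With a constant $c$ independent of $w\in C_{00}\otimes C_{00}$,
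\begin{align}
\|w\|_{A_\theta,A_\theta}&\le c\,\|w\|_{A,A}^{1-\theta}\|w\|_{C,C}^{\theta},\label{straight}\\
\|w\|_{A_{1/2},A_{1/2}}&\le c\,\|w\|_{A,C}^{1/2}\|w\|_{C,A}^{1/2}.\label{crossed}
\end{align}
\end{lemma}

\begin{proof}
The tensor $w$ defines an operator on $A^*\supset C^*$ with values in $C_{00}$. For \eqref{straight}, interpolate between its actions $A^*\to A$ and $C^*\to C$, and use the duality in Proposition \ref{interp}. For \eqref{crossed}, interpolate between $A^*\to C$ and $C^*\to A$, and note that $(C,A)_{1/2,2}=(A,C)_{1/2,2}$.
\end{proof}

\section{Trees of functionals on a separable space}\label{trees}

Throughout Sections \ref{trees}--\ref{main}, $Z$ is a non-zero separable Banach space and $B=B_{Z^*}$. A \emph{labelled tree} for $Z$ is a tree $T$ with a bounded map $\phi:T\to Z^*$, $\phi(\emptyset)=0$, satisfying the following conditions.
\begin{enumerate}
\item[(L1)] For each $z\in Z$, the function $Jz(\gamma)=\ip z{\phi(\gamma)}$ extends to an element $Jz$ of $C$.
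\item[(L2)] To each $z^*\in B$ is assigned a random infinite branch $\tau$ such that $\E\,Jz(\tau)=\ip z{z^*}$ for all $z\in Z$.
\end{enumerate}
We put $\phi_n(z^*)=\E\,\phi(\tau|n)$. Then
\begin{equation}\label{approx}
|\ip z{z^*-\phi_n(z^*)}|\le\|Jz-Q_nJz\|_\infty\qquad(z\in Z,\ z^*\in B).
\end{equation}
The labelled tree is said to be
\begin{itemize}
\item \emph{convergent}, if $(\phi(t|n))_n$ converges in norm for every branch $t$;
\item \emph{of finite variation}, if for some $q>1$ the sums $\sum_i\|\phi(\gamma_i)-\phi(\gamma_{i-1})\|^q$ over chains $\gamma_0\prec\dots\prec\gamma_m$ are bounded;
\item \emph{linear}, if there are finite rank operators $R_n$ on $Z$ with $\phi_n(z^*)=R_n^*z^*$ for all $z^*\in B$.
\end{itemize}
In the linear case $R_nz\to z$ for every $z$, by \eqref{approx}.

\begin{lemma}\label{tree}
There is a labelled tree for $Z$ with $\phi(T)\subset B$. It can be chosen convergent if $Z^*$ is separable, and of finite variation if $\Sz(Z)\le\omega$.
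\end{lemma}

\begin{proof}
Let $\rho$ be a metric for the weak$^*$ topology of $B$. Let $|\cdot|$ be the original dual norm in the general case, and the norm from the relevant part of Proposition \ref{renorm} in the other two cases, scaled so that $|\cdot|\le\|\cdot\|$. In the first two cases put $c=0$ and $q=2$. For $a\in B$ and $n\ge1$ there is $0<r_n(a)\le2^{-n}$ such that
\begin{equation}\label{nbhd}
|b|\ge|a|+c|b-a|^q-2^{-n}\quad\text{whenever }b\in B,\ \rho(a,b)\le2r_n(a).
\end{equation}
For $c=0$ this is lower semicontinuity. In the third case, failure of \eqref{nbhd} would give $b_i\to a$ weak$^*$ with $|b_i|\to l\le1$, $|b_i-a|\to\epsilon$ and $l<|a|+c\epsilon^q$. But Proposition \ref{renorm}(2) and homogeneity give $|a|\le l-c\epsilon^q$.

Let $U_n(a)$ be the closed $\rho$-ball with center $a$ and radius $r_n(a)$. Choose inductively finite sets $\Gamma_n\subset B$ such that the balls $U_n(a)$, $a\in\Gamma_n$, cover $B$. Before choosing $\Gamma_n$, decrease all the numbers $r_n(a)$ so that they do not exceed $r_m(a')$ for any $m<n$ and $a'\in\Gamma_m$. Let $T$ consist of the sequences $(a_1,\dots,a_n)$ with $a_i\in\Gamma_i$ and $\bigcap_{i\le n}U_i(a_i)\ne\emptyset$, and let $\phi(a_1,\dots,a_n)=a_n$. Along a branch,
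$$\rho(a_m,a_n)\le2r_m(a_m)\le2^{1-m}\qquad(m<n).$$
Since each $z$ is uniformly continuous on $(B,\rho)$, (L1) holds. Every $z^*\in B$ lies in $\bigcap_nU_n(a_n)$ for some branch, which gives (L2) with a non-random $\tau$.

Let $(a_n)$ be any branch and $z^*$ its weak$^*$ limit. By \eqref{nbhd}, $|a_n|\le|z^*|+2^{-n}$, and so $|a_n|\to|z^*|$. In the second case it follows that $a_n\to z^*$ in norm. In the third case \eqref{nbhd} gives
$$c|a_n-a_m|^q\le|a_n|-|a_m|+2^{-m}\qquad(m<n),$$
and the sum of the right sides along a chain is at most $2$.
\end{proof}

The next lemma is needed only for Theorem \ref{B}.

\begin{lemma}\label{lintree}
If $Z$ has the bounded approximation property, there is a linear labelled tree for $Z$. It can be chosen convergent if $Z^*$ is separable and has the approximation property, and of finite variation if in addition $\Sz(Z)\le\omega$.
\end{lemma}

\begin{proof}
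Take finite rank operators $R_n$ with $R_0=0$ and $R_nz\to z$ for all $z$. If $Z^*$ is separable and has the approximation property, we can arrange that also $R_n^*z^*\to z^*$ in norm for all $z^*$; see \cite[Theorem 1.e.15]{LT} and \cite[Section 3]{Ca}.

If moreover $\Sz(Z)\le\omega$, we pass to a subsequence by running the preceding proof with two further requirements. After $\Gamma_n$ is chosen, take $R_n$ so far out that $\|R_n^*a-a\|\le2^{-n}$ for $a\in\Gamma_n$. Then take the radii $r_{n+1}$ so small that $\|R_n^*(b-a)\|\le2^{-n}$ for $b\in U_{n+1}(a)$. If $z^*\in\bigcap_nU_n(a_n)$, then
$$\|R_n^*z^*-a_n\|\le2^{1-n}+\|R_n\|\,\|a_{n+1}-a_n\|.$$
Hence the sequences $(R_n^*z^*)_n$, $z^*\in B$, have uniformly bounded $q$-variation.

In all cases put $D_n=R_n-R_{n-1}$. Using a fine grid in the range of $D_n^*$, choose a finite set $\Xi_n\subset Z^*$ such that each point of $D_n^*(B)$ is a convex combination of points of $\Xi_n$ within distance $2^{-n}$ of it. Let $T$ consist of the sequences $(d_1,\dots,d_n)$, $d_i\in\Xi_i$, for which some $z^*\in B$ satisfies $\|d_i-D_i^*z^*\|\le2^{-i}$ for $i\le n$. Put $\phi(d_1,\dots,d_n)=d_1+\dots+d_n$.

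By weak$^*$ compactness, a single $z^*\in B$ serves for all nodes of a given branch $t$. The sequence $\phi(t|n)-R_n^*z^*$ then has $n$th increment of norm at most $2^{-n}$. This gives the boundedness of $\phi$, condition (L1), and the assertions about convergence and variation. Finally, given $z^*\in B$, choose the $d_n\in\Xi_n$ independently, with mean $D_n^*z^*$ and within $2^{-n}$ of that mean. This random branch satisfies (L2), and $\phi_n(z^*)=R_n^*z^*$.
\end{proof}

\section{Diagonal tensors}\label{diag}

For $f\in C$ let $\hat f(s,t)=f(s\wedge t)$. If $f\in C_{00}$, then
$$\hat f=\sum_{\gamma\ne\emptyset}\Delta f(\gamma)\,\chi_\gamma\otimes\chi_\gamma,\qquad\|\hat f\|_{C,C}=\|f\|_\infty .$$
A section $\hat f(\cdot,t)$ only involves the values of $f$ along $t$. For this reason $\hat f$ can lie in the tensor square of a space which is much smaller than the one where $f$ lives.

\begin{proposition}\label{kernel}
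Let $(T,\phi)$ be a labelled tree for $Z$. There are an admissible space $E$, in which $C_{00}$ is dense, and a constant $M$ such that for every $z\in Z$ the sequence $(\widehat{Q_nJz})_n$ converges in $E\ten E$ to an element $\widehat{Jz}$ of norm at most $M\|z\|$. The space $E$ contains no copy of $\ell_1$. It can be chosen reflexive if the tree is convergent, and superreflexive if the tree is of finite variation.
\end{proposition}

\begin{proof}
It suffices to find an admissible space $A$ of the required kind with
\begin{equation}\label{bdd}
\sup\{\|\widehat{Q_nJz}\|_{A,A}:z\in B_Z,\ n\ge1\}<\infty .
\end{equation}
Indeed, $E=A_{1/2}$ is then of the same kind by Proposition \ref{interp}(2). By \eqref{straight}, the $E\ten E$ norm of $\widehat{Q_nJz}-\widehat{Q_mJz}$ is at most a constant times $\|z\|^{1/2}\|Q_nJz-Q_mJz\|_\infty^{1/2}$, which gives both convergence and the bound.

\medskip
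Case 1. The tree is arbitrary, or convergent. Let
$$\Sigma=\{Jz(\cdot\wedge t):z\in B_Z,\ t\in T\}\subset C_{00},$$
and let $f_i=Jz_i(\cdot\wedge t_i)$ be a sequence in $\Sigma$. Pass to a subsequence along which $t_i\to t\in\overline T$, $(Jz_i(\gamma))_i$ converges for each $\gamma\in T$, and $(f_i(t))_i$ converges. If $s\ne t$, then $s\wedge t$ is a node and $s\wedge t_i=s\wedge t$ for large $i$. So $(f_i)$ converges pointwise on $\overline T$, and $\Sigma$ is weakly precompact.

Suppose that the tree is convergent. If $t$ is a node, then $t_i=t$ for large $i$ and the limit of $(f_i)$ lies in $C_{00}$. If $t$ is a branch, let $\phi(t)$ be the norm limit of $\phi(t|n)$, and let $z^{**}$ be a weak$^*$ cluster point of $(z_i)$. Since $\phi(t\wedge t_i)\to\phi(t)$ in norm, the limit of $(f_i)$ is the continuous function $s\mapsto\ip{z^{**}}{\phi(s\wedge t)}$. Thus $\Sigma$ is relatively weakly compact.

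Let $V$ be the closed absolutely convex hull of $\Sigma\cup\bigcup_n2^{-n}Q_n(B_C)$. The added set is relatively compact, so $V$ is weakly precompact, and it is weakly compact in the convergent case. Also $Q_n(V)\subset V$. Hence $V$ is the unit ball of an admissible space $A^0$. If $z\in B_Z$ and $f=Q_nJz$, then $\hat f(\cdot,t)=Jz(\cdot\wedge(t|n))\in\Sigma$ for every $t$. Therefore $\|\hat f\|_{A^0,C}=\|\hat f\|_{C,A^0}\le1$. By \eqref{crossed} and Proposition \ref{interp}(2), we can take $A=(A^0)_{1/2}$.

\medskip
Case 2. The tree is of finite variation, with exponent $q$. Put $\alpha=1/q$. Let $\nu(\gamma)$ be the sum of $1-2^{-|\gamma|}$ and the maximum of $\sum_i\|\phi(\gamma_i)-\phi(\gamma_{i-1})\|^q$ over chains ending at $\gamma$. Then $\nu$ is bounded and strictly increasing, and
\begin{equation}\label{holder}
\|\phi(\gamma')-\phi(\gamma)\|\le(\nu(\gamma')-\nu(\gamma))^\alpha\qquad(\gamma\prec\gamma').
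\end{equation}
Let $H$ be the Hilbert space with norm
$$\|g\|_H^2=\sum_{\gamma\ne\emptyset}\frac{|\Delta g(\gamma)|^2}{\Delta\nu(\gamma)} .$$
By the Cauchy--Schwarz inequality $\|g\|_\infty\le(\sup\nu)^{1/2}\|g\|_H$, so $H$ is admissible. The functions $\Delta\nu(\gamma)^{1/2}\chi_\gamma$ are orthonormal in $H$, and hence
\begin{equation}\label{lip}
\|\hat g\|_{H,H}=\sup_\gamma\frac{|\Delta g(\gamma)|}{\Delta\nu(\gamma)}\qquad(g\in C_{00}).
\end{equation}

Let $z\in B_Z$ and $f=Q_nJz$. Give the nodes of level at most $n$ the metric $d(\beta,\gamma)=\nu(\beta)+\nu(\gamma)-2\nu(\beta\wedge\gamma)$. By \eqref{holder}, $|f(\beta)-f(\gamma)|\le2d(\beta,\gamma)^\alpha$. For $j\ge0$ put
$$h_j(\gamma)=\min_\beta\{f(\beta)+2^{1+j(1-\alpha)}d(\beta,\gamma)\}.$$
Then $h_j$ has Lipschitz constant at most $2^{1+j(1-\alpha)}$. Also $0\le f-h_j\le2^{1-j\alpha}$, because nodes $\beta$ with $d(\beta,\gamma)>2^{-j}$ do not contribute to the minimum. Regard $f_j=h_j-h_j(\emptyset)$ as an element of $Q_n(C)$. By \eqref{lip},
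$$\|\hat f_j\|_{H,H}\le2^{1+j(1-\alpha)},\qquad\|f-f_j\|_\infty\le2^{1-j\alpha}.$$
Fix $\theta$ with $1-\alpha<\theta<1$ and let $A=H_\theta$, a superreflexive space. By \eqref{straight}, $\|\hat f_0\|_{A,A}\le c'$ and
$$\|\hat f_{j+1}-\hat f_j\|_{A,A}\le c'\,2^{j(1-\alpha)(1-\theta)}2^{-j\alpha\theta}=c'\,2^{j(1-\alpha-\theta)},$$
with $c'$ independent of $j$, $n$ and $z$. Since $f_j\to f$ in the finite dimensional space $Q_n(C)$, summation over $j$ gives \eqref{bdd}.
\end{proof}

\section{Complemented subspaces of $X\ten X$}\label{main}

We shall replace the functions $\chi_\gamma$ by systems of almost orthogonal vectors. Let $\kappa$ be a large power of $2$, and put
$$k_n=\kappa^{2^n}\qquad(n\ge1),$$
so that $k_{n+1}=k_n^2$. Let $I_n$ be the product of copies of $\mathbb Z_2$ that has order $k_n^6$.

\begin{lemma}\label{vectors}
The following holds if $\kappa$ is large enough. Let $T$ be a tree with $|T_{n-1}|+|T_n|\le k_n^{13}$ for $n\ge1$, and let each $T_n$, $n\ge1$, be partitioned into \emph{cells}, each of them indexed by $I_n$. Then there are unit vectors $v_\gamma\in\ell_2^{k_n}$ and $v'_\gamma\in\ell_2^{k_{n+1}}$, for $\gamma\in T_n$ and $n\ge1$, with these properties.
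\begin{enumerate}
\item Any two members of the family $(v_\gamma)_{\gamma\in T_n}\cup(v'_\gamma)_{\gamma\in T_{n-1}\setminus\{\emptyset\}}$ have inner product of modulus at most $k_n^{-1/3}$.
\item If $\gamma$ is uniformly distributed on a cell of $T_n$, then
$$\E\,v_\gamma=0,\qquad\E\,v'_\gamma=0,\qquad\E\,v_\gamma\otimes v'_\gamma=0,$$
and $v_\gamma$ and $v'_\gamma$ have covariance matrices $k_n^{-1}\mathrm{Id}$ and $k_{n+1}^{-1}\mathrm{Id}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Hoeffding's inequality, an average of $k$ independent random signs exceeds $k^{-1/3}$ in modulus with probability at most $2\exp(-k^{1/3}/2)$.

Choose characters $\xi_1,\dots,\xi_{k_n},\xi'_1,\dots,\xi'_{k_{n+1}}$ of $I_n$ independently and uniformly. The probability that one is trivial or that two coincide is at most $5k_n^{-2}$. For $j\ne0$ their values at $j$ are independent random signs. So for large $\kappa$ we can fix distinct non-trivial characters such that, for all $j\in I_n\setminus\{0\}$,
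\begin{equation}\label{bias}
\Big|\frac1{k_n}\sum_i\xi_i(j)\Big|\le k_n^{-1/3},\qquad
\Big|\frac1{k_{n+1}}\sum_i\xi'_i(j)\Big|\le k_{n+1}^{-1/3}.
\end{equation}
Attach to each cell of $T_n$ its own independent random signs $\sigma_i$, $\sigma'_i$. For the node $\gamma$ with index $j$ in that cell put
$$v_\gamma=k_n^{-1/2}(\sigma_i\xi_i(j))_{i\le k_n},\qquad
v'_\gamma=k_{n+1}^{-1/2}(\sigma'_i\xi'_i(j))_{i\le k_{n+1}} .$$
Property (2) is the orthogonality of characters. For two nodes in one cell, (1) follows from \eqref{bias}. For nodes in different cells, the inner product in (1) is an average of $k_n$ independent random signs. There are at most $k_n^{26}$ such pairs, and $\sum_n2k_n^{26}\exp(-k_n^{1/3}/2)<1$ for large $\kappa$.
\end{proof}

\begin{proposition}\label{proj}
Let $(T^0,\phi)$ be a labelled tree for $Z$ with $\|\phi(\gamma)\|\le\lambda$ for all $\gamma$, where $\lambda\ge1$. There are separable Banach spaces $X$ and $Y$ containing no copy of $\ell_1$, and operators
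$$S:Z\to X\ten Y,\qquad P:X\ten Y\to Z,$$
such that $PS=\mathrm{Id}_Z$, $\|S\|\le\lambda$ and $\|P\|\le1$. The spaces $X$ and $Y$ can be chosen reflexive if the tree is convergent, and superreflexive if it is of finite variation. If the tree is linear, they can also be chosen to have FDDs.
\end{proposition}

\begin{proof}
Multiplying $\phi(\gamma)$ by $1-2^{-|\gamma|}$ affects none of the hypotheses. So we may assume that
\begin{equation}\label{slack}
\|\phi(\gamma)\|\le\lambda(1-2^{-|\gamma|}).
\end{equation}

\medskip
Step 1. \emph{The failure of linearity.} Let $(z_i)$ be dense in $Z$, and let $Z_0$ be its linear span. Let $L_0=0$, and let $L_n$ be a bounded projection of $Z$ onto the span of $z_1,\dots,z_n$. No control of $\|L_n\|$ is needed. If the tree is linear, take $L_n=R_n$ instead. Put
$$g_n(z^*)=L_n^*z^*-\phi_n(z^*)\qquad(z^*\in B).$$
The set $g_n(B)$ is bounded and has finite dimensional span. Hence there is a finite set $\Lambda_n\subset Z^*$ with
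$$g_n(B)\subset\conv\Lambda_n\subset2\conv\big(g_n(B)\cup-g_n(B)\big).$$
Note that $\Lambda_0=\{0\}$, and that $\Lambda_n=\{0\}$ for all $n$ in the linear case. By \eqref{approx},
\begin{equation}\label{delta}
\delta_n(z):=\max_{a\in\Lambda_n}|\ip za|\longrightarrow0\qquad(z\in Z_0).
\end{equation}

We now repeat each level of $T^0$ finitely many times. That is, we insert levels at which every node has a single successor with the same label, and we repeat the terms of $(L_n)$, $(g_n)$ and $(\Lambda_n)$ accordingly. This preserves the hypotheses on the tree, as well as \eqref{slack} and \eqref{delta}. With enough repetitions we have
\begin{equation}\label{slow}
|T^0_n|\,|\Lambda_n|\le n,\qquad\max_{a\in\Lambda_n}\|a\|\le n\qquad(n\ge1).
\end{equation}
Choose $1\le N_1<N_2<\cdots$ with $\delta_{N_l}(z_i)\le8^{-l}$ for $i\le l$. Put $\pi_{N_l}=2^{-l}$, and $\pi_n=2^{-n}$ for all other $n$. Then $\pi_n\ge2^{-n}$, $\sum\pi_n<\infty$, and
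\begin{equation}\label{subseq}
\pi_{N_l}^{-2}\,\delta_{N_l}(z)\longrightarrow0\qquad(z\in Z_0).
\end{equation}

\medskip
Step 2. \emph{A larger tree.} Take $\kappa$ large enough for Lemma \ref{vectors}, and such that
\begin{equation}\label{eps}
\epsilon_n:=4\lambda n\,k_n^{-1/6}\le2^{-n-3}\qquad(n\ge1).
\end{equation}
Let $T$ be the tree, ordered by extension, whose nodes of level $n$ are
$$\gamma=(\beta;\,a_1,\dots,a_n;\,j_1,\dots,j_n),\qquad\beta\in T^0_n,\quad a_i\in\Lambda_i,\quad j_i\in I_i .$$
Put $\phi(\gamma)=\phi(\beta)$ and $a(\gamma)=a_n$, with $a(\emptyset)=0$. To $z^*\in B$ assign the following random branch $\tau$. Its $T^0$ component is the given random branch. The $a_n$ have mean $g_n(z^*)$, the $j_n$ are uniformly distributed, and all these choices are independent. Then $(T,\phi)$ is a labelled tree with the same maps $\phi_n$, and it is convergent or of finite variation if $T^0$ is. From now on $C$, $J$ and $Q_n$ refer to $T$.

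A cell of $T_n$ consists of nodes that differ only in $j_n$. By \eqref{slow}, $|T_n|\le n!\,k_n^{12}$, so that $|T_{n-1}|+|T_n|\le k_n^{13}$. Take the vectors $v_\gamma$, $v'_\gamma$ of Lemma \ref{vectors}. In the linear case, replace all the $v'_\gamma$ by $0$. Terms involving the root are understood to be $0$ in what follows.

Define elements of $Z^*$, by induction on the level, as follows:
\begin{equation}\label{coef}
\begin{gathered}
c_\gamma=\phi(\gamma)-\phi(\gamma^-)+a(\gamma)-e_{\gamma^-},\qquad c'_\gamma=-a(\gamma),\\
e_\gamma=\ip{v_\gamma}{v'_{\gamma^-}}\,(c_\gamma+c'_{\gamma^-}).
\end{gathered}
\end{equation}
The terms $a(\gamma)$ will cancel in $S$ and will restore linearity in $P$. The small terms $e_\gamma$ serve only to obtain the sharp bound on $\|S\|$. The functionals $c_\gamma$ and $c'_\gamma$ are constant on cells, and $e_\gamma$ has mean zero on each cell. By \eqref{slow}, \eqref{eps} and induction, for $\gamma\in T_n$,
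\begin{equation}\label{coefbd}
\|c_\gamma\|+\|c'_{\gamma^-}\|\le4\lambda n,\qquad\|e_\gamma\|\le4\lambda n\,k_n^{-1/3}\le\min\{\epsilon_n,\epsilon_{n+1}\}.
\end{equation}

\medskip
Step 3. \emph{The factors.} Let $E$ be given by Proposition \ref{kernel} for $(T,\phi)$. Let $r=312$, and let $G$ be the space with norm
$$\|g\|_G=\Big(\sum_{\gamma\ne\emptyset}|\Delta g(\gamma)/\pi_{|\gamma|}|^r\Big)^{1/r}.$$
It is isometric to $\ell_r$, and it is admissible because $\sum\pi_n<\infty$. Let $F=E+G\subset C$, normed as a quotient of $E\oplus_1G$. Then $F$ is admissible and separable. It contains no copy of $\ell_1$, and it is reflexive or superreflexive when $E$ is.

For $n\ge1$, $z\in Z$ and $u\in\ell_2^{k_n}$ put
\begin{align*}
x_n(z,u)&=\sum_{\gamma\in T_n}\ip z{c_\gamma}\ip{v_\gamma}u\,\chi_\gamma
+\sum_{\gamma\in T_{n-1}}\ip z{c'_\gamma}\ip{v'_\gamma}u\,\chi_\gamma,\\
y_n(u)&=\sum_{\gamma\in T_n}\ip{v_\gamma}u\,\chi_\gamma+\sum_{\gamma\in T_{n-1}}\ip{v'_\gamma}u\,\chi_\gamma .
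\end{align*}
Let $X$ and $Y$ be the closed linear spans in $F$ of all the $x_n(z,u)$ and of all the $y_n(u)$, respectively. They inherit the properties just listed. In the linear case $x_n(z,u)$ and $y_n(u)$ lie in the range of $Q_n-Q_{n-1}$, so the $Q_n$ determine FDDs of $X$ and $Y$.

\medskip
Step 4. \emph{The operator $S$.} With $(u_i)$ an orthonormal basis of $\ell_2^{k_n}$, put
$$S_n(z)=\sum_{i\le k_n}x_n(z,u_i)\otimes y_n(u_i)\in X\otimes Y .$$
Expand this in the tensors $\chi_\gamma\otimes\chi_{\gamma'}$, with $\gamma,\gamma'\in T_{n-1}\cup T_n$. The diagonal coefficients are $\ip z{c_\gamma}$ for $\gamma\in T_n$ and $\ip z{c'_\gamma}$ for $\gamma\in T_{n-1}$. Call the off-diagonal part $O_n(z)$, and let
$$W_n(z)=O_n(z)-\sum_{\gamma\in T_n}\ip z{e_{\gamma^-}}\,\chi_\gamma\otimes\chi_\gamma .$$
In the sum $S_1(z)+\dots+S_N(z)$ the terms $a(\gamma)$ cancel, except at level $N$. So
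\begin{equation}\label{tele}
\sum_{n\le N}S_n(z)=\widehat{Q_NJz}+\sum_{n\le N}W_n(z)+\sum_{\gamma\in T_N}\ip z{a(\gamma)}\,\chi_\gamma\otimes\chi_\gamma .
\end{equation}

By Lemma \ref{vectors}(1) and \eqref{coefbd}, all coefficients of $W_n(z)$ are at most $\epsilon_n\|z\|$ in modulus. An $m\times m$ matrix with entries bounded by $1$ has norm at most $m^{2/r}$ in $\ell_r^m\ten\ell_r^m$. Since $\pi_{n-1},\pi_n\ge2^{-n}$, we get
$$\|W_n(z)\|_{G,G}\le4^nk_n^{26/r}\epsilon_n\|z\|=4^{n+1}\lambda n\,k_n^{-1/12}\|z\|,$$
which is summable. Hence
$$Sz=\widehat{Jz}+\sum_{n=1}^\infty W_n(z)$$
defines a bounded operator from $Z$ into $F\ten F$.

Because $r\ge2$, the norm of a diagonal matrix in $\ell_r\ten\ell_r$ is the largest modulus of its entries. Thus the last sum in \eqref{tele} has norm at most $\pi_N^{-2}\delta_N(z)$ in $G\ten G$. By \eqref{subseq},
\begin{equation}\label{limit}
Sz=\lim_l\sum_{n\le N_l}S_n(z)\qquad(z\in Z_0).
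\end{equation}
Since $X\ten Y$ is closed in $F\ten F$ and $Z_0$ is dense, $S(Z)\subset X\ten Y$.

Next we estimate the supremum norm of $Sz$ for $z\in B_Z$. Let $s,t\in T$ and $m=|s\wedge t|$. If $1\le n\le m$ and $\gamma=s|n=t|n$, the only off-diagonal terms that contribute to $W_n(z)(s,t)$ are those of the pairs $(\gamma,\gamma^-)$ and $(\gamma^-,\gamma)$. By \eqref{coef},
$$W_n(z)(s,t)=\ip z{e_\gamma-e_{\gamma^-}} .$$
For $n>m$, at most four terms contribute to $W_n(z)(s,t)$. By \eqref{slack}, \eqref{eps} and \eqref{coefbd},
$$|Sz(s,t)|\le\|\phi(s\wedge t)\|+\|e_{s\wedge t}\|+4\sum_{n>m}\epsilon_n\le\lambda(1-2^{-m})+2^{-m}\le\lambda .$$
So $S$ has norm at most $\lambda$ into $C\ten C$, and it is bounded into $F\ten C$, $C\ten F$ and $F\ten F$. Give $F$, and with it $X$ and $Y$, the equivalent norm
$$\max\{\|f\|_\infty,\ \eta\|f\|_F\}.$$
The injective tensor norm becomes the maximum of these four norms, with weights $1,\eta,\eta,\eta^2$. For small $\eta>0$ we therefore have $\|S\|\le\lambda$.

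\medskip
Step 5. \emph{The operator $P$.} Fix $z^*\in B$, with its random branch $\tau$. Let $\mathcal F_n$ be the $\sigma$-algebra generated by the $T^0$ component of $\tau$, all the $a_i$, and $j_1,\dots,j_n$. Given $\mathcal F_{n-1}$, the node $\tau|n$ is uniformly distributed on a cell, and $c_{\tau|n}$ and $c'_{\tau|n}$ are determined. Now
$$x_n(z,u)(\tau)=\ip z{c_{\tau|n}}\ip{v_{\tau|n}}u+\ip z{c'_{\tau|(n-1)}}\ip{v'_{\tau|(n-1)}}u ,$$
and there is a similar formula for $y_m(\tilde u)(\tau)$. By Lemma \ref{vectors}(2), a term belonging to level $i$ is $\mathcal F_i$-measurable and has conditional mean zero given $\mathcal F_{i-1}$. So terms of different levels are orthogonal. The same lemma shows that a primed and an unprimed term of the same level are orthogonal. Therefore $\E\,[x_n(z,u)(\tau)\,y_m(\tilde u)(\tau)]$ vanishes if $m\ne n$, and for $m=n$ it equals
$$\frac{\ip u{\tilde u}}{k_n}\,\big\langle z,\ \E\,(c_{\tau|n}+c'_{\tau|(n-1)})\big\rangle .$$
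Since $\E\,e_{\tau|(n-1)}=0$, the definitions give
\begin{align*}
\E\,(c_{\tau|n}+c'_{\tau|(n-1)})&=\phi_n(z^*)-\phi_{n-1}(z^*)+g_n(z^*)-g_{n-1}(z^*)\\
&=(L_n-L_{n-1})^*z^* .
\end{align*}

It follows that for every finite sum $w$ of tensors $x_n(z,u)\otimes y_m(\tilde u)$ there is an element $Pw\in Z$ such that
$$\ip{Pw}{z^*}=\E\,w(\tau,\tau)\qquad\text{for all }z^*\in B.$$
Explicitly, $P(x_n(z,u)\otimes y_m(\tilde u))$ is $0$ for $m\ne n$, and is $k_n^{-1}\ip u{\tilde u}(L_n-L_{n-1})z$ for $m=n$. The displayed identity determines $Pw$. It shows that $P$ is linear and that $\|Pw\|\le\|w\|_{C,C}\le\|w\|_{X\ten Y}$. Such sums $w$ are dense, so $P$ extends to a contraction on $X\ten Y$.

Finally, $PS_n(z)=(L_n-L_{n-1})z$. By \eqref{limit}, $PSz=\lim_lL_{N_l}z=z$ for $z\in Z_0$, and so $PS=\mathrm{Id}_Z$.
\end{proof}

We can now prove the two main theorems. Observe that $X\ten Y$ is $1$-complemented in the injective tensor square of $X\oplus_\infty Y$, so that one space may serve as both factors.

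\begin{theorem}\label{A}
Let $Z$ be a separable Banach space. There is a separable Banach space $X$ containing no copy of $\ell_1$ such that $Z$ is isometric to a $1$-complemented subspace of $X\ten X$. The space $X$ can be chosen reflexive if and only if $Z^*$ is separable, and superreflexive if and only if $\Sz(Z)\le\omega$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{proj}, with $\lambda=1$, to the tree of Lemma \ref{tree}. Then $S$ is an isometry and $SP$ is a contractive projection onto its range. The conditions on $Z$ are necessary by Proposition \ref{causey}.
\end{proof}

The necessity argument applies to any separable subspace or quotient of $X\ten Y$. Indeed, such a space is a subspace of a quotient of the tensor product of two separable subspaces of $X$ and $Y$. This justifies the assertion about subspaces and quotients made in the introduction.

\begin{theorem}\label{B}
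A Banach space $Z$ is isomorphic to a complemented subspace of $X\ten X$, where $X$ has an FDD and
\begin{enumerate}
\item contains no copy of $\ell_1$, if and only if $Z$ is separable and has the bounded approximation property;
\item is reflexive, if and only if $Z^*$ is separable and has the approximation property;
\item is superreflexive, if and only if $Z^*$ is separable and has the approximation property, and $\Sz(Z)\le\omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
Sufficiency follows from Lemma \ref{lintree} and Proposition \ref{proj}. If $X$ has an FDD, then so has $X\ten X$. If $X$ is also reflexive, then $(X\ten X)^*$ is the projective tensor product $X^*\pten X^*$, see \cite[Chapter 5]{Ry}, and this space has an FDD too. Together with Proposition \ref{causey}, this gives necessity.
\end{proof}

\begin{remark}
In (2) and (3), $X\ten X$ is the space of all compact operators from $X^*$ to $X$. These statements therefore also describe the complemented subspaces of the algebras of compact operators on reflexive and on superreflexive spaces with an FDD.

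For example, James' space satisfies (3). So there is a superreflexive $X$ with an FDD such that $X\ten X$ fails Pe\l czy\'nski's property (V) and $X^*\pten X^*$ is not weakly sequentially complete. Applying (1) to Pe\l czy\'nski's complementably universal space for the bounded approximation property, and using its uniqueness \cite[Theorems 1.e.13 and 2.d.10]{LT}, we see that it is isomorphic to $X\ten X$ for some $X$ containing no copy of $\ell_1$.
\end{remark}

\section{Separable $C(K)$ subspaces of $X\ten Y$}\label{CK}

We return to Problem \ref{AGp}. If $K$ is countable, then $C(K)^*$ is an $\ell_1$ space, so $C(K)$ is complemented in the tensor square of a reflexive space with an FDD. The next theorem shows that such factors cannot have finite cotype once $K^{(\omega)}\ne\emptyset$.

For an operator $U$ from $C(K)$ into $X\ten Y$, and for $x^*\in X^*$ and $y^*\in Y^*$, we use the operators
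$$U^{x^*}=(x^*\otimes\mathrm{Id})U:C(K)\to Y,\qquad U_{y^*}=(\mathrm{Id}\otimes y^*)U:C(K)\to X .$$

\begin{theorem}\label{cot}
Let $Y$ have finite cotype and let $1\le\alpha<\omega_1$. If $C(\omega^{\omega^\alpha})\hr X\ten Y$, then the spaces $C(\omega^\beta)$, $\beta<\omega^\alpha$, embed uniformly in $X$.
\end{theorem}

\begin{proof}
Let $U$ be an embedding with $\|f\|\le\|Uf\|\le M\|f\|$, and let $Y$ have cotype $q$ with constant $C_q$. Put $N=(16C_qM)^q$ and fix an integer $m>2MN$.

Let $1\le\beta<\omega^\alpha$, let $L=[1,\omega^\beta]$, and let $D$ be the set of isolated points of $L$. The last non-empty derived set of $L^m$ has order equal to the natural sum of $m$ copies of $\beta$, which is less than $\omega^\alpha$. By the Mazurkiewicz--Sierpi\'nski theorem \cite{MS}, $L^m$ is homeomorphic to a clopen subset of $[1,\omega^{\omega^\alpha}]$. We may thus regard $U$ as defined on $C(L^m)$.

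For $s\in D^m$ and $0\le i\le m$, let $K_i(s)$ be the clopen set of points whose first $i$ coordinates agree with those of $s$. The function $\sum_{i<m}1_{K_i(s)}$ has norm $m$, so there is $x_s^*\in B_{X^*}$ with
$$\sum_{i<m}\|U^{x_s^*}1_{K_i(s)}\|\ge m .$$
At least $m/(2M)>N$ of these terms are $1/2$ or more. On the other hand, disjointly supported functions $f_i$ of norm at most one satisfy $\sum\|U^{x_s^*}f_i\|^q\le(C_qM)^q$. Hence there is $i=i(s)<m$ such that
\begin{gather}
\|U^{x_s^*}1_{K_i(s)}\|\ge\tfrac12,\label{big}\\
\|U^{x_s^*}f\|\le\tfrac1{16}\|f\|\quad\text{for all $f$ supported in }K_i(s)\setminus K_{i+1}(s).\label{small}
\end{gather}

We claim that there are $i<m$ and $t\in D^i$ such that, for every $d\in D$, the sequence $(t,d)$ extends to some $s(d)\in D^m$ with $i(s(d))=i$. Otherwise we could choose $s_1,s_2,\dots,s_m$ successively so that no extension $s$ of $(s_1,\dots,s_{i+1})$ has $i(s)=i$. This leaves no possible value for $i(s_1,\dots,s_m)$.

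Fix such $i$ and $t$. The function $h=1_{K_i(s(d))}$ does not depend on $d$, and the set $\{U^{x^*}h:x^*\in B_{X^*}\}$ is norm compact. By \eqref{big}, there are finitely many $y^*\in B_{Y^*}$ such that the sets
$$D_{y^*}=\{d\in D:(x_{s(d)}^*\otimes y^*)(Uh)\ge\tfrac14\}$$
cover $D$. Their closures cover $L$, so for one of these $y^*$ the closure $L'$ of $D_{y^*}$ has non-empty $\beta$th derived set. Then $L'$ is homeomorphic to $L$.

Let $p$ be a retraction of $L$ onto $L'$. For $f\in C(L')$ define $\tilde f\in C(L^m)$ by $\tilde f(s)=h(s)f(p(s_{i+1}))$. If $d\in D_{y^*}$, then $\tilde f-f(d)h$ has norm at most $2\|f\|$ and is supported in $K_i(s(d))\setminus K_{i+1}(s(d))$. By \eqref{small},
$$\|U_{y^*}\tilde f\|\ge|(x_{s(d)}^*\otimes y^*)(U\tilde f)|\ge\tfrac14|f(d)|-\tfrac18\|f\| .$$
Taking the supremum over $d$, we find that $\frac18\|f\|\le\|U_{y^*}\tilde f\|\le M\|f\|$. So $C(\omega^\beta)$ embeds in $X$ with distortion at most $8M$.
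\end{proof}

It follows, for example, that $L_1\ten L_1$ contains no copy of $C(\omega^\omega)$. For uncountable $K$, a weaker hypothesis on $Y$ gives a stronger conclusion.

\begin{theorem}\label{univ}
Suppose that $Y$ contains no copy of $c_0$. Then
$$C[0,1]\hr X\ten Y\Longrightarrow C[0,1]\hr X .$$
\end{theorem}

\begin{proof}
We may assume that $X$ and $Y$ are separable. Let $U$ be an embedding, and suppose that $X$ contains no copy of $C[0,1]$. Put $\mu(x^*,y^*)=U^*(x^*\otimes y^*)$, a measure on $[0,1]$.

By Rosenthal's theorem \cite{R1}, an operator on $C[0,1]$ whose adjoint has non-separable range is an isomorphism on a copy of $C[0,1]$. So each $(U_{y^*})^*$ has separable range. Let $\mathcal M$ be the closed linear span of these ranges, for $y^*$ in a countable weak$^*$ dense subset of $B_{Y^*}$.

By Pe\l czy\'nski's theorem \cite{P}, every operator from $C[0,1]$ into $Y$ is weakly compact. Applied to $U^{x^*}$, this shows that $y^*\mapsto\mu(x^*,y^*)$ is weak$^*$-to-weak continuous. Hence $\mu(x^*,y^*)\in\mathcal M$ for all $x^*$ and $y^*$.

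As $\mathcal M$ is separable, some point $t\in[0,1]$ is an atom of no measure in $\mathcal M$. Take norm one functions $f_n$ with $f_n(t)=1$ and $f_n\to0$ pointwise off $t$. Then $(Uf_n)$ is bounded and tends to zero pointwise on $B_{X^*}\times B_{Y^*}$, so it is weakly null. Since $(f_n)$ is not weakly null, $U$ is not an embedding.
\end{proof}

Combining this with Milutin's theorem and Theorem \ref{A}, we obtain a complete description of the separable $C(K)$ spaces that can arise from factors without $c_0$.

\begin{corollary}
For a compact metric space $K$ the following are equivalent.
\begin{enumerate}
\item $K$ is countable.
\item $C(K)\hr X\ten Y$ for some spaces $X$ and $Y$ containing no copy of $c_0$.
\item $C(K)$ is isometric to a $1$-complemented subspace of $X\ten X$ for some separable reflexive space $X$.
\end{enumerate}
\end{corollary}

\section{Open questions}\label{prob}

Separability is used throughout Section \ref{trees}. A subspace of an injective tensor product of reflexive spaces is an Asplund space, and it embeds in a weakly compactly generated space. We do not know what else is required.

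\begin{problem}
Which non-separable Banach spaces are complemented in an injective tensor product of two reflexive spaces?
\end{problem}

When $X$ and $Y$ fail the approximation property, $X\ten Y$ may be smaller than the space of compact operators from $X^*$ to $Y$. Our projection is defined only on the smaller space.

\begin{problem}
Is every Banach space with separable dual complemented in the space of all compact operators between two reflexive spaces?
\end{problem}

By Proposition \ref{causey}, the space $X$ in Theorem \ref{A} satisfies $\Sz(X)\ge\Sz(Z)$. The superreflexive case gives equality when $\Sz(Z)=\omega$.

\begin{problem}
If $Z^*$ is separable, can the reflexive space $X$ in Theorem \ref{A} be chosen with $\Sz(X)=\Sz(Z)$?
\end{problem}

Finally, Theorem \ref{cot} leaves open a part of Problem \ref{AGp}.

\begin{problem}
Suppose that $Y$ has finite cotype and that $C(\omega^{\omega^\alpha})$ is complemented in $X\ten Y$. Must $X$, even if it is not separable, contain uniformly complemented copies of the spaces $C(\omega^\beta)$, $\beta<\omega^\alpha$?
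\end{problem}

\end{document}
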